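# An elementary proof of Daviaud's theorem on intrinsic approximation in Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daviaud computed the Hausdorff dimension of the set of points of a base-$b$ Cantor set that are well approximated by rationals lying in the set and having boundedly many distinct primes in the denominator. His proof rests on Bourgain's exponential sum estimate for arbitrary moduli and on a mass transference principle. We prove the full theorem with neither. The arithmetic step is a direct argument with the Cauchy–Schwarz inequality and Parseval's identity.

## 1. Introduction

Let $b\ge2$ be an integer and $D\subset\mathbb Z$ a finite nonempty set. The attractor of the maps $x\mapsto (x+p)/b$, $p\in D$, is
$$K=\Big\{\sum_{i\ge1}x_ib^{-i}:x_i\in D\Big\}.$$
No separation condition is assumed. Write $\operatorname{den}r$ for the reduced denominator of a rational $r$, and $\omega(q)$ for the number of distinct primes dividing $q$. For a non-increasing $\psi:\mathbb N\to[0,\infty)$, put
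$$\delta_\psi=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q},\qquad \mathcal R_N=\{r\in K\cap\mathbb Q:\omega(\operatorname{den}r)\le N\},$$
$$E_{\psi,N}=\{x\in K:|x-r|\le\psi(\operatorname{den}r)\text{ for infinitely many }r\in\mathcal R_N\}.$$

**Theorem 1.** *Suppose that $K$ has empty interior and that $N\ge\omega(b\operatorname{den}r_0)$ for some rational $r_0\in K$. Then*
$$\dim_H E_{\psi,N}=\frac{\dim_HK}{\max\{1,\delta_\psi\}}.$$

The choice $r_0=p/(b-1)$ with $p\in D$ covers every $N\ge\omega(b)+\omega(b-1)$. If $K$ contains a rational $a/b^n$, that choice covers every $N\ge\omega(b)$. These are the two parts of Daviaud's main theorem [4, Theorem 1.1].

### Previous work

The problem goes back to Mahler [11]. Levesley, Salp and Velani [10] treated denominators $3^n$ in the middle-third Cantor set. The formula with no restriction on the denominators is conjectural; see [4, 7].

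The only earlier proof of Theorem 1 that I know is in [4]. Its upper bound uses Bourgain's estimate [1] for exponential sums over small subgroups of $(\mathbb Z/q\mathbb Z)^\times$, the Erdős–Turán inequality, and an Euler product of multiplicative orders. Its lower bound uses the mass transference principle of [5].

Most of the difficulty lies in Bourgain's estimate, which comes from sum-product theory. Even for prime moduli, where the estimate is due to Bourgain, Glibichuk and Konyagin [3], the streamlined account [9] uses both the sum-product theorem and the Balog–Szemerédi–Gowers theorem. Composite moduli require further work [1, 2].

### What is new

The contribution is a proof that uses none of these tools. We only need a coset of a subgroup to *meet* a given arc, and this can be proved much more easily than equidistribution. Write $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem 2.** *Let $I\subset\mathbb T$ be a nonempty open arc, let $k\ge1$ be an integer, and let $y$ be sufficiently large in terms of $I$ and $k$. Let $q=dm\le y^k$ with $\gcd(d,m)=1$ and $m>1$. Let $H$ be a subgroup of $(\mathbb Z/q\mathbb Z)^\times$ such that*

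- **(H1)** *the image of $H$ modulo each prime $p\mid m$ has at least $y$ elements;*
- **(H2)** *$d$ divides $(1-h_1)\cdots(1-h_k)$ for all $h_1,\dots,h_k\in H$.*

*Then for every $a$ coprime to $q$ there is $h\in H$ with $ah/q\in I$.*

This statement also follows from [1], but to my knowledge the proof in Section 2 is new. Section 3 deduces that few denominators occur in $\mathcal R_N$, and Section 4 computes the dimension.

Several ideas are borrowed. The plan for the upper bound (a missed arc forces small multiplicative orders, hence few denominators) is Daviaud's. Pigeonholing the level sets of an exponential sum comes from [3]. Stepping additively through the residues is inspired by the "$\xi\mapsto\xi+1$" argument of Glibichuk and Konyagin [8]. The count of primes of small order and the digit construction for the lower bound are classical.

## 2. Proof of Theorem 2

Suppose that $ah/q\notin I$ for all $h\in H$. We shall define a set of *good* integers, which is sparse by orthogonality. The missed arc will let us step from any good integer to a slightly larger one, and this gives a contradiction.

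Put $R=\mathbb Z/q\mathbb Z$ and $Z=dR$, a subgroup of order $m$. In averages, $h,h',h_0,h_1,\dots$ are independent and uniform on $H$. Define
$$\chi(x)=e^{2\pi iax/q},\qquad \varphi(x)=\mathbb E_h\,\chi(hx),\qquad F=|\varphi|^2 .$$

### 2.1. Two lemmas

Call $P:R\to[0,1]$ *admissible* if $P(hx)=P(x)$ for all $h\in H$, and $P(x)=\mathbb E_\xi\,\chi(x\xi)$ for some random element $\xi$ of $R$. The function $F$ is admissible, with $\xi=h-h'$. Products, averages and dilates $x\mapsto P(zx)$ of admissible functions are admissible. By invariance, the factor $h-h'$ can be replaced by $1-h$ in the averages below.

**Lemma 3.** *Let $P,P'$ be admissible. Then*
$$\mathbb E_hF(x+hz)\ge F(x)F(z)\qquad(x,z\in R),\tag{1}$$
$$\mathbb E_h\,(PP')((1-h)x)\ge P(x)^2\,\mathbb E_hP'((1-h)x)\qquad(x\in R),\tag{2}$$
$$\sum_{s\in Z}\big(\mathbb E_hP(s-hz)\big)^2\le\Big(\sum_{s\in Z}P(s)\Big)\,\mathbb E_hP((1-h)z)\qquad(z\in Z).\tag{3}$$

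*Proof.* Since $H$ is a group, $\mathbb E_h\varphi(x+hz)=\varphi(x)\varphi(z)$. Cauchy–Schwarz gives (1).

The random variables $\chi(hx\xi)$, indexed by $h\in H$, all have mean $P(x)$. Their covariance matrix $\big[P((h-h')x)-P(x)^2\big]_{h,h'}$ is positive semidefinite. So is $\big[P'((h-h')x)\big]_{h,h'}$. The trace of the product of these matrices is therefore nonnegative, which is (2).

For (3), expand $P|_Z=\sum_\gamma a_\gamma\gamma$ in characters of $Z$, so that $0\le a_\gamma\le|Z|^{-1}\sum_ZP$. Put $w_\gamma=|\mathbb E_h\gamma(hz)|^2$. By Parseval the left side of (3) is $|Z|\sum a_\gamma^2w_\gamma$, while $\mathbb E_hP((1-h)z)=\sum a_\gamma w_\gamma$. ∎

Iterating (2) with $P'=1$ and using Cauchy–Schwarz gives
$$\mathbb E\,P\big((1-h_1)\cdots(1-h_j)\big)\ge P(1)^{2^j}.\tag{4}$$

The next lemma is the only place where the missed arc is used. It matters that $t$ is positive.

**Lemma 4.** *There is $C=C(I)\ge1$ with the following property. If $0<\rho\le\frac12$, $F(x)\ge\rho$ and $h\in H$, then $F(x-th)\ge\rho^C$ for some integer $1\le t\le C\log(1/\rho)$.*

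*Proof.* Take a continuous real function on $\mathbb T$ of mean zero that equals $-2$ off $I$. A suitable Fejér mean is a real trigonometric polynomial of mean zero that is at most $-1$ off $I$. Write it as $\eta\mapsto\operatorname{Re}g_0(e^{-2\pi i\eta})$, where $g_0$ is a polynomial with $g_0(0)=0$. Truncating the Taylor series of $\exp g_0$ gives a polynomial $g$, depending only on $I$, with
$$g(0)=1,\qquad |g(\chi(-h'))|\le\tfrac12\quad\text{for all }h'\in H.$$

Let $G$ be the sum of the moduli of the coefficients of $g$, and let $n=\lceil\log_2(2/\rho)\rceil\le3\log_2(1/\rho)$. Write $g(w)^n=1+\sum_{t=1}^{n\deg g}c_tw^t$, so that $\sum|c_t|\le G^n$. Then
$$\Big|\varphi(x)+\sum_tc_t\varphi(x-th)\Big|=\Big|\mathbb E_{h'}\,\chi(h'x)\,g(\chi(-hh'))^n\Big|\le2^{-n}\le\rho/2 .$$
Since $|\varphi(x)|\ge\rho$, some $t$ satisfies $|\varphi(x-th)|\ge G^{-n}\rho/2\ge\rho^{2+3\log_2G}$. ∎

### 2.2. Good integers

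Put $c=2^k(C+1)$ and fix an integer $J\ge8k(c+3)$. Set
$$Q=y^k,\qquad \Delta=Q^{1/J},\qquad T=C\log Q .$$
Thus $\Delta^{2c+6}\le y^{1/4}$.

**Two level sets of similar size.** The sets $\Lambda_j=\{x\in Z:F(x)^{(2J)^j}\ge Q^{-2}\}$ decrease with $j$, contain $0$, and have at most $Q$ elements. Hence $|\Lambda_j|\le\Delta|\Lambda_{j+1}|$ for some $1\le j\le J$. For this $j$ put $\ell=(2J)^j$, $f=F^\ell$, and
$$X=\Lambda_{j+1}=\{x\in Z:f(x)\ge\Delta^{-1}\},\qquad Y=\Lambda_j=\{x\in Z:f(x)\ge Q^{-2}\}.$$
Then
$$|Y|\le\Delta|X|,\qquad \sum_{s\in Z}f(s)\le|Y|+1\le2|Y|.\tag{5}$$
Since $\ell$ is bounded in terms of $I$ and $k$, for large $y$ we have $\Delta^{-1/\ell}\le\frac12$. We may also assume $T\le\Delta$.

**Random multipliers.** Call an element of $R$ *regular* if it is $0$ modulo $d$ and a unit modulo $m$. A regular element generates $Z$, and multiplication by it permutes $Z$. Let
$$v=(1-h_1)\cdots(1-h_k),\qquad u=(1-h_0)v.$$
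By (H1), each prime $p\mid m$ exceeds $y$, so there are at most $k$ such primes. Each divides $1-h_i$ with probability at most $1/y$. Together with (H2), this shows that $u$ and $v$ are regular outside an event of probability at most
$$\beta=k(k+1)/y.$$
(The factor $v$ serves only to remove $d$. On a first reading one may take $d=1$ and $v=1$.)

**Definition.** Let
$$W(s)=\big(\mathbb E_{x\in X}F(sx)\big)^\ell,\qquad \Gamma(z)=\mathbb E_u\,W(u)f(uz).$$
An integer $z$ is *good* if $\Gamma(z)\ge y^{-1/2}$.

The function $W$ is admissible and $W(1)\ge\Delta^{-1}$. By (4), $\Gamma(0)\ge\Delta^{-2^{k+1}}\ge y^{-1/4}$, so $0$ is good.

**Claim.** *If $z$ is good, then $z+t$ is good for some integer $1\le t\le T$.*

*Proof.* **Step 1: take an $\ell$-th root.** Since $y^{-1/2}>\beta+Q^{-1}$, there is a regular $u_0$ with $W(u_0)f(u_0z)\ge Q^{-1}$. Taking $\ell$-th roots and using (1), we get
$$\mathbb E_{x\in X}\,\mathbb E_h\,F(u_0(x+hz))\ge\theta,\qquad\text{where }\theta=Q^{-1/\ell}\le\tfrac12 .$$
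The argument of $F$ lies in $Z$, and $F<\theta^2$ on $Z\setminus Y$. Hence
$$u_0(x+hz)\in Y\tag{6}$$
for a proportion at least $\theta-\theta^2\ge\theta^2\ge\Delta^{-1}$ of the pairs $(x,h)\in X\times H$.

**Step 2: choose $t$.** For each such pair, Lemma 4 with $\rho=\Delta^{-1/\ell}$ gives $1\le t\le T$ with $f(x-th)\ge\Delta^{-C}$. Since $T\le\Delta$, a single $t$ serves a set $\Omega$ of at least $\Delta^{-2}|X||H|$ pairs satisfying (6). Put $z'=z+t$ and
$$A(v)=\frac1{|X||H|}\sum_{(x,h)\in\Omega}f(v(x-th))\in[0,1].$$
For $(x,h)\in\Omega$, the admissible function $s\mapsto W(s)f(s(x-th))$ is at least $\Delta^{-C-1}$ at $s=1$. Applying (4) to each of these functions gives
$$\mathbb E_v\,W(v)A(v)\ge\Delta^{-c-2}.\tag{7}$$

**Step 3: show that $z'$ is good.** Suppose $v$ is regular, and write $v=\lambda u_0$ with $\lambda\in R$. For $(x,h)\in\Omega$, the element $s=v(x+hz)$ lies in $\lambda Y\subset Z$ by (6). The pair $(s,h)$ determines $x$, and
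$$v(x-th)=s-hvz'.$$
Therefore $|X|A(v)\le\sum_{s\in\lambda Y}\mathbb E_hf(s-hvz')$. By Cauchy–Schwarz, (3) and (5),
$$A(v)^2\le\frac{2|Y|^2}{|X|^2}\,\mathbb E_hf((1-h)vz')\le2\Delta^2\,\mathbb E_hf((1-h)vz').$$
Multiply by $W(v)^2$ and apply (2) with $P=W$ and $P'(s)=f(sz')$:
$$W(v)^2A(v)^2\le2\Delta^2\,\mathbb E_h\,W((1-h)v)\,f((1-h)vz').$$
Now average over $v$. The irregular $v$ contribute at most $\beta$, so (7) and Cauchy–Schwarz give
$$\Delta^{-2c-4}\le2\Delta^2\,\Gamma(z')+\beta .$$
Hence $\Gamma(z')\ge\frac12(y^{-1/4}-\beta)\ge y^{-1/2}$ for large $y$. ∎

### 2.3. The contradiction

Starting from $0$, the Claim produces an increasing sequence of good integers with gaps at most $T$. Since $\Gamma$ is nonnegative and has period $q$,
$$\mathbb E_{z\in R}\,\Gamma(z)\ge\frac{y^{-1/2}}{T}=\frac{y^{-1/2}}{Ck\log y}.$$
On the other hand, for regular $u$, orthogonality and (H1) give
$$\mathbb E_{z\in R}\,f(uz)\le\mathbb E_{s\in Z}\,F(s)=\Pr(h\equiv h'\bmod m)\le1/y .$$
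Thus $\mathbb E_{z\in R}\,\Gamma(z)\le1/y+\beta=O_k(1/y)$. The two bounds are incompatible for large $y$, which proves Theorem 2. ∎

## 3. Few denominators occur

**Proposition 5.** *Suppose that $K$ has empty interior, and fix $N$. As $Q\to\infty$, at most $Q^{o(1)}$ integers $q\le Q$ are denominators of elements of $\mathcal R_N$.*

*Proof.* Let $S$ be the image of $K$ in $\mathbb T$. Then $bS\subset S$. Since $K$ is compact and nowhere dense, $S$ misses an open arc $I$.

Fix $\varepsilon>0$, let $Q$ be large, and let $a/q\in\mathcal R_N$ be in lowest terms with $q\le Q$. Write $\operatorname{ord}_p(b)$ for the multiplicative order of $b$ modulo $p$. We show that
$$\operatorname{ord}_p(b)\le Q^\varepsilon\quad\text{for every prime }p\mid q\text{ with }p\nmid b.\tag{8}$$
Multiplying $a/q$ by a high power of $b$ keeps it in $S$ and removes from $q$ exactly the primes dividing $b$. So we may assume that $a/q\in S$ and $\gcd(q,b)=1$.

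Let $k_j=\lceil1/\varepsilon\rceil(N+2)^j$. One of the $N+1$ disjoint intervals $(Q^{1/k_j},Q^{1/k_{j-1}}]$, $1\le j\le N+1$, contains none of the numbers $\operatorname{ord}_p(b)$ with $p\mid q$. For this $j$ put $k=k_j$ and $y=Q^{1/k}\le Q^\varepsilon$. Then $q=dm$, where
$$\operatorname{ord}_p(b)\le y\ \text{ for }p\mid d,\qquad \operatorname{ord}_p(b)>y^{N+2}\ \text{ for }p\mid m.$$

Write $d=\prod p^{n_p}$, and let $L$ be the order of $b$ modulo $d'=\prod p^{\lceil n_p/k\rceil}$. The order of $b$ modulo $p^n$ divides $p^{n-1}\operatorname{ord}_p(b)$, so
$$L\le y^Nd^{1/k}\le y^{N+1}.$$
Let $H$ be the subgroup generated by $b^L$ modulo $q$. It satisfies (H1), since $\operatorname{ord}_p(b)/L>y$ for $p\mid m$. It satisfies (H2), since $d'$ divides every $1-h$ and $d\mid(d')^k$.

All the points $ah/q$ lie in $S$, hence outside $I$. As $k$ is bounded in terms of $N$ and $\varepsilon$, Theorem 2 forces $m=1$ for large $Q$. This proves (8).

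By (8), every prime factor of the original denominator divides the integer $b\prod_{1\le n\le Q^\varepsilon}(b^n-1)$. This integer is at most $b^{1+Q^{2\varepsilon}}$, so it has $O(Q^{2\varepsilon})$ prime factors. Each denominator is a product of at most $N$ powers of these primes, with exponents at most $\log_2Q$. There are $O\big((Q^{2\varepsilon}\log Q)^N\big)$ such products, and $\varepsilon$ is arbitrary. ∎

## 4. Proof of Theorem 1

Let $D_n=D+bD+\dots+b^{n-1}D$, so that $K=b^{-n}(D_n+K)$. Since $|D_{n+n'}|\le|D_n||D_{n'}|$, the limit
$$\alpha=\lim_{n\to\infty}\frac{\log|D_n|}{n\log b}$$
exists. Fix an integer $M\ge1+\operatorname{diam}K$. Then $K$ is covered by $|D_n|$ intervals of length $Mb^{-n}$, so $\dim_HK\le\alpha$.

We prove that $\dim_HE_{\psi,N}=\alpha/\max\{1,\delta_\psi\}$ for every $\psi$. The case $\psi\equiv1$ then gives $\dim_HK=\alpha$, and the theorem follows.

### Upper bound

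Since $E_{\psi,N}\subset K$, we may assume $\delta_\psi>1$. For a given $q\le b^n$, each covering interval contains at most $M+1$ fractions with denominator $q$. By Proposition 5,
$$\#\{r\in\mathcal R_N:\operatorname{den}r\le b^n\}\le b^{n(\alpha+o(1))}.$$
Hence $\sum_{r\in\mathcal R_N}(\operatorname{den}r)^{-\tau\sigma}<\infty$ whenever $1<\tau<\delta_\psi$ and $\sigma>\alpha/\tau$.

We have $\psi(q)\le q^{-\tau}$ for large $q$. So the intervals $|x-r|\le(\operatorname{den}r)^{-\tau}$, $r\in\mathcal R_N$, cover $E_{\psi,N}$ even after any finite number of them are removed. Thus $\dim_HE_{\psi,N}\le\sigma$. Let $\sigma\downarrow\alpha/\tau$ and then $\tau\uparrow\delta_\psi$.

### Lower bound

We may assume $\alpha>0$ and $\delta_\psi<\infty$. Fix $\tau>\tau'>\max\{1,\delta_\psi\}$ and a large integer $\kappa$, and put $B=b^\kappa$. Then $K$ consists of the sums $\sum_{i\ge1}x_iB^{-i}$ with $x_i\in D_\kappa$. Write $r_0=\sum a_iB^{-i}$ in this form, and let $q_0=\operatorname{den}r_0$. Choose $D'\subset D_\kappa$ inside one residue class modulo $M$, with $|D'|\ge|D_\kappa|/M\ge2$.

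There are infinitely many $q$ with $\psi(q)\ge q^{-\tau'}$. For large such $q$, take $n$ with $q_0B^n\le q<q_0B^{n+1}$. By monotonicity,
$$\psi(q_0B^n)\ge(q_0B^{n+1})^{-\tau'}\ge MB^{-\tau n}.\tag{9}$$
Choose positive integers $n_j$ satisfying (9), with $n_{j+1}>j\tau n_j$.

Define a random point $x=\sum x_iB^{-i}\in K$ as follows. If $n_j<i\le\lceil\tau n_j\rceil$ for some $j$, set $x_i=a_{i-n_j}$. At all other positions, called *free*, choose $x_i$ independently and uniformly from $D'$. Let $\mu$ be the law of $x$.

The number $\nu(n)$ of free positions up to $n$ satisfies $\nu(n)\ge(1/\tau-o(1))n$, the worst case being $n=\lceil\tau n_j\rceil$. Two of our digit sequences that first differ at position $i$ give points at distance at least $(M-\operatorname{diam}K)B^{-i}\ge B^{-i}$. So an interval of length less than $B^{-n}$ has measure at most $|D'|^{-\nu(n)}$. It follows that $\mu(U)=O(|U|^\sigma)$ for all intervals $U$ whenever
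$$0<\sigma<\frac{\log|D'|}{\tau\log B}.$$
By the mass distribution principle [6, Chapter 4], this bound implies that every Borel set of full $\mu$-measure has dimension at least $\sigma$. It also shows that $x$ is almost surely irrational.

The rational
$$r_j=\sum_{i\le n_j}x_iB^{-i}+B^{-n_j}r_0$$
lies in $K$, and its denominator divides $q_0B^{n_j}$. Hence $r_j\in\mathcal R_N$. It shares its first $\lceil\tau n_j\rceil$ digits with $x$, so by (9)
$$|x-r_j|\le MB^{-\tau n_j}\le\psi(q_0B^{n_j})\le\psi(\operatorname{den}r_j).$$
If $x$ is irrational, the $r_j$ take infinitely many values, because they converge to $x$. Thus $\mu(E_{\psi,N})=1$, and
$$\dim_HE_{\psi,N}\ge\frac{\log(|D_\kappa|/M)}{\tau\kappa\log b}.$$
Letting $\kappa\to\infty$ and then $\tau\downarrow\max\{1,\delta_\psi\}$ completes the proof. ∎
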